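\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\II}{\mathcal I_1}
\newcommand{\W}{\mathfrak M}
\newcommand{\h}{\mathfrak h}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\tr}{\operatorname{Tr}}
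\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}

\title{Quantum channels in infinite dimension:\\ decay, cycles, limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.} We determine the local large-time behavior of an arbitrary quantum channel on a separable Hilbert space, with no time averaging and no assumption on invariant states or recurrence. The space splits canonically into a decaying part and an enclosure $\bigoplus_j\KK_j\otimes\MM_j$, on which the evolution is unitary in the first factors and relaxes in trace norm in the second. In particular, an irreducible channel without invariant state sends every state to zero in the weak operator topology. The results apply to all open quantum random walks, and extend to continuous time.
\medskip

\noindent{\bf AMSSC:} 81P16, 46L55, 47A35, 60J10.

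\section{Introduction}

The basic limit theorem for countable Markov chains, due to Kolmogorov, needs no hypothesis on the chain. The $n$-step transition probability to a transient or null recurrent site tends to zero, and the one to a positive recurrent site converges along the residue classes of the period (see \cite[Chapter XV]{Fel}). Carbone and Pautrat \cite{CP1} developed a parallel theory for the open quantum random walks (OQRWs) of \cite{APSS}. They decomposed the space $\RR$ spanned by the supports of invariant states, and found all these states \cite[Theorem 7.13]{CP1}. They obtained convergence of the evolution itself for finite, irreducible, aperiodic walks \cite[Theorem 4.18]{CP1}.

The theory has since been extended in several directions. The description of invariant states holds for all quantum channels \cite{CP2}. In finite dimension the asymptotics is completely understood (see \cite{BN,Wolf} and the review \cite{AFGK}). In infinite dimension, the result closest to ours is that of Carbone and Jen\v cov\'a \cite{CJ}, who obtain the cyclic structure and the asymptotics of channels \emph{with a faithful invariant state}; see \cite{Rob} for earlier work under this assumption, and \cite{FG} for irreducible semigroups with an invariant state. When $\RR$ absorbs all the mass, time averages are described in \cite{FV,CG}. About the null recurrent part, it is known that it is an enclosure \cite{CG}, and that it may contain no minimal enclosure \cite{Gir}. To our knowledge, no general limit theorem covers this part, even for irreducible channels.

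Here we remove all these assumptions. For a channel $\Phi$, consider, as in \cite{BN}, the decaying subspace
\begin{equation}\label{eq_D}
\DD=\{x\in\HH\ |\ \langle x,\Phi^n(\rho)x\rangle\to0\mbox{ for every state }\rho\}.
\end{equation}
Our main result, Theorem \ref{theo_main}, says that $\DD^\perp$ is always an enclosure of the form $\bigoplus_j\KK_j\otimes\MM_j$, whose blocks are permuted in finite cycles, and that for every state $\rho$
\begin{equation}\label{eq_intro}
\Phi^n(\rho)-\bigoplus_j U^na_j(\rho)U^{-n}\otimes\tau_{j+n}\longrightarrow0 .
\end{equation}
Here $U$ is a unitary, the $\tau_j$ are fixed faithful states, and $j+n$ is the $n$-th successor of $j$ in its cycle. The convergence holds in the weak operator topology on $\HH$, and in trace norm after compression to $\DD^\perp$. The invariant states of \cite{CP1,CP2} correspond to the point spectrum of $U$, and the setting of \cite{CJ} to the case where $\DD=\{0\}$ and $U$ is pure point. What is new is the treatment of everything outside $\RR$. Two features of this part have no counterpart for countable chains: $\DD^\perp$ may be larger than $\RR$, and Orey's theorem \cite{Orey}, which gives a standard route to the null recurrent case, is false for channels.

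The proof combines the following existing tools:
\begin{itemize}
\item the idea of studying a chain through its bounded space-time harmonic functions, as in Blackwell and Freedman \cite{BF};
\item the von Neumann algebra that these functions form in the quantum case, which is Arveson's asymptotic lift \cite{Arv}, equipped with the product of Choi and Effros \cite{CE};
\item the principle that conditional expectations transmit atomicity, due to Tomiyama \cite{Tom} and used in \cite{CJ}. We need a version for a non-normal expectation, which we prove directly.
\end{itemize}

Section \ref{sec_not} fixes the notation. In section \ref{sec_tail} we show that only the periodic type I factors of the tail algebra are visible locally. Section \ref{sec_model} builds a model for the dynamics from these factors and embeds its non-decaying part in $\HH$. Section \ref{sec_main} contains the main theorem, and section \ref{sec_erg} its consequences for invariant states, irreducible channels and OQRWs. Section \ref{sec_cont} treats continuous time, and section \ref{sec_ex} gives examples.

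\section{Channels and open quantum random walks}\label{sec_not}

All Hilbert spaces are separable. A \emph{channel} is a map on the trace class $\II(\HH)$ of the form
\[\Phi(\rho)=\sum_\kappa A_\kappa\rho A_\kappa^*,\qquad \sum_\kappa A_\kappa^*A_\kappa=1,\]
and $\Phi^*$ is its adjoint on $\BB(\HH)$. We write $\rho_n=\Phi^n(\rho)$. An \emph{enclosure} is a closed subspace invariant under all $A_\kappa$, and $\Phi$ is \emph{irreducible} if its only enclosures are $\{0\}$ and $\HH$.

An OQRW $\W$ on a countable set $\Gamma$ is a channel on $\HH=\bigoplus_{v\in\Gamma}\h_v$ with Kraus operators $L_{v,w}:\h_w\to\h_v$, extended by zero. Its range consists of block-diagonal operators. We denote by $\W^n(\rho,v)$ the block of $\W^n(\rho)$ at $v$. Its trace is the probability of finding the walker at $v$ at time $n$.

A bounded sequence $(\eta_n)$ in $\II(\HH)$ tends to zero \emph{locally} if $\langle x,\eta_ny\rangle\to0$ for all $x,y$. The set $\DD$ in \eqref{eq_D} is a closed subspace, because the seminorms $x\mapsto\|\rho_n^{1/2}x\|$ are bounded by $\|x\|$. We let $\GG=\DD^\perp$ and denote by $P$ the projection onto $\GG$. By the Cauchy--Schwarz inequality,
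\begin{equation}\label{eq_PP}
\rho_n-P\rho_nP\to0\quad\mbox{locally, for every state }\rho .
\end{equation}

We also need a standard splitting for a unitary $U$ on a space $\KK$ (compare \cite{Fog}). Let $\KK^0$ be the set of $k$ with $\langle k,U^nk\rangle\to0$. Testing against the vectors $U^mk$ shows that $k\in\KK^0$ if and only if $U^nk\to0$ weakly as $n\to+\infty$, and also if and only if this holds as $n\to-\infty$. Hence $\KK^0$ is a closed subspace reducing $U$, and it is unchanged when $U$ is replaced by $U^d$, $d\geq1$.

\begin{defi}
The unitary $U$ is called persistent if $\KK^0=\{0\}$.
\end{defi}

Unitaries with pure point spectrum are persistent. A persistent unitary has no absolutely continuous spectrum, but may have singular continuous spectrum.

\section{The tail algebra}\label{sec_tail}

We first recall the algebra of space-time harmonic sequences, and then identify the part of it that finite rank observables can detect. Let
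\[\TT=\{X=(X_n)_{n\in\zz}\in\ell^\infty(\zz,\BB(\HH))\ |\ X_n=\Phi^*(X_{n+1})\mbox{ for all }n\},\]
and put $(\theta X)_n=X_{n-1}$. The next proposition is known (see \cite{Arv}, and \cite{Izu} for the product formula); we recall the argument.

\begin{prop}
The formula
\begin{equation}\label{eq_prod}
(X\circ Y)_m=\mathrm{w}^*\mbox{-}\lim_{n\to\infty}\Phi^{*(n-m)}(X_nY_n)
\end{equation}
makes $\TT$ a von Neumann algebra with separable predual, and $\theta$ an automorphism. The unit, involution, norm, matrix orders and weak-$*$ topology are those inherited from $\ell^\infty(\zz,\BB(\HH))$.
\end{prop}
\begin{proof}
$\TT$ is the fixed space of the normal unital completely positive map $(\mathcal SX)_n=\Phi^*(X_{n+1})$. A point-weak-$*$ cluster point $\mathcal E$ of the Ces\`aro means of $(\mathcal S^k)$ is a unital completely positive projection onto $\TT$. By \cite[Theorem 3.1]{CE}, $\TT$ is a $C^*$-algebra for $X\circ Y=\mathcal E(XY)$, with the inherited norm, involution and matrix orders. It is weak-$*$ closed, so it is a von Neumann algebra by Sakai's theorem. For $X\in\TT$ the sequence $\mathcal S^k(X^*X)$ increases by the Schwarz inequality, so it converges to $\mathcal E(X^*X)$. Polarization gives \eqref{eq_prod}, which commutes with the shift $\theta$.
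\end{proof}

An \emph{orbit} is a sequence of states $(\rho_n)_{n\geq m}$, for some $m\in\zz$, with $\rho_{n+1}=\Phi(\rho_n)$. It defines a normal state $\varphi(X)=\tr(\rho_nX_n)$ on $\TT$, the right-hand side being independent of $n\ge m$. These states separate the points of $\TT$, and
\begin{equation}\label{eq_mult}
\varphi(X\circ Y)=\lim_n\tr(\rho_nX_nY_n).
\end{equation}

Let $\omega$ be a free ultrafilter on $\nn$. For $Z\in\ell^\infty(\nn,\BB(\HH))$ set
\[E(Z)_m=\mathrm{w}^*\mbox{-}\lim_{n\to\omega}\Phi^{*(n-m)}(Z_n),\qquad m\in\zz.\]
Since $\Phi^*$ is normal, $E$ is a unital completely positive map into $\TT$, and
\begin{equation}\label{eq_phiE}
\varphi(E(Z))=\lim_{n\to\omega}\tr(\rho_nZ_n).
\end{equation}
For $X\in\TT$ we have $E((X_n))=X$, $E((X_n^*X_n))=X^*\circ X$ and $E((X_nX_n^*))=X\circ X^*$. Thus $(X_n)$ is in the multiplicative domain of $E$, and Choi's theorem \cite{Choi} gives
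\begin{equation}\label{eq_module}
E\big((X_nZ_nY_n)\big)=X\circ E(Z)\circ Y,\qquad X,Y\in\TT .
\end{equation}

Like any von Neumann algebra with separable predual, $\TT$ has a central decomposition $1=e+\sum_jz^{(j)}$, where $e\TT$ has no minimal projection and the $z^{(j)}\TT$ are at most countably many type I factors. The automorphism $\theta$ permutes the $z^{(j)}$. Let $I$ be the set of indices $j$ for which $z^{(j)}$ is periodic under $\theta$, and let $q=\sum_{j\in I}z^{(j)}$. As $\theta q=q$, the operator $Q=q_n$ does not depend on $n$. It satisfies $0\le Q\le1$, and need not be a projection.

The following proposition replaces the renewal arguments of the classical theory.

\begin{prop}\label{prop_key}
The range of $1-Q$ is contained in $\DD$.
\end{prop}
\begin{proof}
Fix a unit vector $x$ and a free ultrafilter $\omega$. Let $F=\kb x$, viewed as a constant sequence, and $T=E(F)\geq0$.

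We first show that $e\circ T=0$. Otherwise there are $\delta>0$ and a non-zero projection $p\leq e$ with $T\geq\delta p$. A maximal abelian subalgebra of $p\TT p$ has no minimal projection, so it is isomorphic to $L^\infty[0,1]$. Therefore $p\TT p$ contains a sequence of unitaries $u^{(k)}$ tending to zero in the weak-$*$ topology.

Choose an orbit with $\varphi(p)>0$. Diagonalize $\rho_n=\sum_{i\geq1}\kb{v_{n,i}}$, with the $v_{n,i}$ orthogonal and of non-increasing norm (possibly zero). Since $\tr\rho_n=1$, for every $N$
\[\rho_n\leq\frac1N+\sum_{i\leq N}\kb{v_{n,i}}.\]
Define linear forms on $\TT$ by $\ell_i(Y)=\lim_{n\to\omega}\langle x,Y_nv_{n,i}\rangle$. By \eqref{eq_mult},
\[|\ell_i(Y)|^2\leq\lim_n\tr(\rho_nY_n^*Y_n)=\varphi(Y^*\circ Y).\]
So $\ell_i$ is a coefficient of the GNS representation of $\varphi$, and is normal. For $u=u^{(k)}$, equations \eqref{eq_phiE} and \eqref{eq_module} give
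\[\delta\varphi(p)\leq\varphi(u^*\circ T\circ u)=\lim_{n\to\omega}\langle x,u_n\rho_nu_n^*x\rangle\leq\frac1N+\sum_{i\leq N}|\ell_i(u)|^2.\]
Letting $k\to\infty$, then $N\to\infty$, we reach a contradiction.

Next let $z=z^{(j)}$ with $j\notin I$. The projections $\theta^{-n}z$ are mutually orthogonal and $(\theta^{-n}z)_0=z_n$, so $\sum_{n\geq0}z_n\leq1$. Hence $\|z_nF\|^2\leq\langle x,z_nx\rangle\to0$, and $z\circ T=E((z_nF))=0$.

Altogether $(1-q)\circ T=0$. For any state $\rho$, with the orbit $\rho_n=\Phi^n(\rho)$, we obtain
\[\lim_{n\to\omega}\langle(1-Q)x,\rho_n(1-Q)x\rangle=\varphi\big((1-q)\circ T\circ(1-q)\big)=0 .\]
Since $\omega$ is arbitrary, $(1-Q)x\in\DD$.
\end{proof}

\section{Periodic factors and the asymptotic model}\label{sec_model}

We now describe the dynamics carried by $q\TT$. For $j\in I$, identify $z^{(j)}\TT$ with $\BB(\KK'_j)$. Isomorphisms of type I factors are spatial. So there are a permutation $j\mapsto j+1$ of $I$, with finite cycles, and a unitary $U$ on $\bigoplus_j\KK_j'$ with $U\KK'_j=\KK'_{j+1}$, such that $\theta(a)=U^*aU$ on $q\TT$. We write $j+n$ for the image of $j$ under the $n$-th power of this permutation, and $d_j$ for the length of the cycle of $j$.

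The map $a\mapsto a_0$ from $\BB(\KK'_j)$ to $\BB(\HH)$ is normal and completely positive. Take its minimal Stinespring representation
\[a_0=V_j^*(a\otimes1)V_j,\qquad V_j:\HH\to\KK'_j\otimes\LL_j,\]
in which the vectors $(a\otimes1)V_jx$ are total. The operator $V=(V_j)_{j\in I}$ from $\HH$ to $\widetilde\HH=\bigoplus_{j\in I}\KK'_j\otimes\LL_j$ is a contraction with $V^*V=Q$. As $a_n=(\theta^{-n}a)_0$,
\begin{equation}\label{eq_an}
a_n=V_{j+n}^*(U^naU^{-n}\otimes1)V_{j+n},\qquad a\in\BB(\KK_j'),\ n\in\zz.
\end{equation}

\begin{lemma}\label{lem_W}
There are operators $W_{\kappa,j}:\LL_j\to\LL_{j+1}$ such that $\sum_\kappa W_{\kappa,j}^*W_{\kappa,j}=1$ and $V_{j+1}A_\kappa=(U\otimes W_{\kappa,j})V_j$.
\end{lemma}
\begin{proof}
For $a\in\BB(\KK'_{j+1})$, the identity $\Phi^*(a_0)=a_{-1}$ reads
\[\sum_\kappa A_\kappa^*V_{j+1}^*(a\otimes1)V_{j+1}A_\kappa=V_j^*(U^*aU\otimes1)V_j.\]
By minimality, $(aU\otimes1)V_jx\mapsto\big((a\otimes1)V_{j+1}A_\kappa x\big)_\kappa$ extends to an isometry from $\KK'_{j+1}\otimes\LL_j$ to $\KK'_{j+1}\otimes\LL_{j+1}\otimes\ell^2$. It intertwines the actions of $\BB(\KK'_{j+1})$, so it has the form $1\otimes(W_{\kappa,j})_\kappa$.
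\end{proof}

Define $\Psi:\II(\LL_j)\to\II(\LL_{j+1})$ by $\Psi(b)=\sum_\kappa W_{\kappa,j}bW_{\kappa,j}^*$. Then
\begin{equation}\label{eq_intertw}
V_{j+n}\,\rho_n\,V_{j+n}^*=(\Ad U^n\otimes\Psi^n)(V_j\rho V_j^*).
\end{equation}
The next lemma shows that the model forgets everything except the index $j$ and the state of $\KK'_j$.

\begin{lemma}\label{lem_forget}
\begin{enumerate}
\item If $b\in\II(\LL_j)$ and $\tr b=0$, then $\|\Psi^n(b)\|_1\to0$.
\item If $i\neq j$, then $\|V_{i+n}\rho_nV_{j+n}^*\|_1\to0$ for every state $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Choose contractions $Z_n\in\BB(\LL_{j+n})$ with $\tr(\Psi^n(b)Z_n)=\|\Psi^n(b)\|_1$, a non-increasing sequence of numbers. For $m\in\zz$ let $Y_m\in\BB(\LL_{j+m})$ be the weak-$*$ limit of $\Psi^{*(n-m)}(Z_n)$ along a free ultrafilter. Then $Y_m=\Psi^*(Y_{m+1})$ and $\tr(bY_0)=\lim\|\Psi^n(b)\|_1$. It therefore suffices to prove that $Y_0$ is a scalar for every bounded solution of $Y_m=\Psi^*(Y_{m+1})$. Taking real and imaginary parts, adding a constant and rescaling, we may assume $0\leq Y_m\leq1$.

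For $a\in\BB(\KK'_j)$ put
\[X(a)_m=V_{j+m}^*(U^maU^{-m}\otimes Y_m)V_{j+m}.\]
By Lemma \ref{lem_W}, $X(a)\in\TT$. A rank one projection $p\in\BB(\KK'_j)$ is minimal in $\TT$, and $0\leq X(p)\leq p$ by \eqref{eq_an}. Hence $X(p)=\lambda(p)p$ for a scalar $\lambda(p)$. If $r$ is a rank two projection, then
\[X(r)=\lambda(p)p+\lambda(r-p)(r-p)\]
for every rank one $p\leq r$. So $X(r)$ commutes with all these $p$, and is a multiple of $r$. It follows that $\lambda(p)=\lambda$ is independent of $p$. Taking $m=0$ we get $V_j^*(a\otimes(Y_0-\lambda))V_j=0$ for all finite rank $a$, and minimality gives $Y_0=\lambda$.

2. Choose contractions $Z_n$ such that $S_n=V_{j+n}^*Z_nV_{i+n}$ satisfies $\tr(\rho_nS_n)=\|V_{i+n}\rho_nV_{j+n}^*\|_1$. By \eqref{eq_an}, $S_n^*S_n\leq z^{(i)}_n$ and $S_nS_n^*\leq z^{(j)}_n$. By the Schwarz inequality, $T=E((S_n))$ satisfies $T^*\circ T\leq z^{(i)}$ and $T\circ T^*\leq z^{(j)}$. Thus $T=z^{(j)}\circ T\circ z^{(i)}$, which vanishes because these projections are central and orthogonal. We conclude by \eqref{eq_phiE}, since $\omega$ is arbitrary.
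\end{proof}

Call the cycle of $j$ \emph{positive} if $\Psi^{d_j}$ has an invariant state on $\LL_j$, and \emph{null} otherwise. This depends only on the cycle, since $\Psi$ carries such a state to one on $\LL_{j+1}$. In the positive case, Lemma \ref{lem_forget} shows that the invariant state $\tau_j$ is unique, so that $\Psi(\tau_j)=\tau_{j+1}$. Let
\[\gamma_j(\rho)=\tr_{\LL_j}(V_j\rho V_j^*)\in\II(\KK'_j).\]
By \eqref{eq_intertw}, $\gamma_{j+1}(\Phi(\rho))=U\gamma_j(\rho)U^*$.

\begin{lemma}\label{lem_dich}
Let $\rho$ be a state. If the cycle of $j$ is null, then $V_j\rho_nV_j^*\to0$ locally. If it is positive, then
\begin{equation}\label{eq_pos}
\big\|V_{j+n}\rho_nV_{j+n}^*-U^n\gamma_j(\rho)U^{-n}\otimes\tau_{j+n}\big\|_1\to0 .
\end{equation}
\end{lemma}
\begin{proof}
In the positive case $\|\Psi^n(b)-\tr(b)\tau_{j+n}\|_1\to0$ for all $b\in\II(\LL_j)$, by Lemma \ref{lem_forget}. We deduce \eqref{eq_pos} from \eqref{eq_intertw}, by approximating $V_j\rho V_j^*$ in trace norm by sums of product operators.

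In the null case, let $d=d_j$, let $b$ be a state on $\LL_j$, and put $b_n=\Psi^{nd}(b)$. Suppose that a subsequence $b_{n_k}$ converges locally to $\beta$. By Lemma \ref{lem_forget}, $\|b_{n+1}-b_n\|_1\to0$, so $\Psi^d(b_{n_k})$ also converges locally to $\beta$. If $(C_l)$ are Kraus operators of $\Psi^d$, Fatou's lemma gives
\[\langle y,\Psi^d(\beta)y\rangle=\sum_l\langle C_l^*y,\beta C_l^*y\rangle\leq\liminf_k\langle y,\Psi^d(b_{n_k})y\rangle=\langle y,\beta y\rangle .\]
Thus $\Psi^d(\beta)\leq\beta$, and equality holds because the traces agree. As the cycle is null, $\beta=0$. By weak-$*$ compactness of the unit ball of $\II(\LL_j)$, $b_n\to0$ locally. Approximating again by sums of product operators, and testing on product vectors, we find that
\[V_j\rho_{nd+r}V_j^*=(\Ad U^{nd}\otimes\Psi^{nd})(V_j\rho_rV_j^*)\]
tends to zero locally for each $r$.
\end{proof}

We now discard the parts of the model that decay. For $j$ in a positive cycle, let $\MM_j\subset\LL_j$ be the support of $\tau_j$. Let $\KK_j^0$ be the subspace associated in section \ref{sec_not} with the unitary $U^{d_j}$ on $\KK'_j$, and $\KK_j=\KK'_j\ominus\KK_j^0$. Then
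\[U\KK_j=\KK_{j+1},\qquad W_{\kappa,j}\MM_j\subset\MM_{j+1},\]
the inclusion being a consequence of $\Psi(\tau_j)=\tau_{j+1}$. Let $J$ be the set of $j$ in positive cycles with $\KK_j\neq\{0\}$. By construction $U$ is persistent on $\bigoplus_{j\in J}\KK_j$. The subspace
\[\widetilde\GG=\bigoplus_{j\in J}\KK_j\otimes\MM_j\subset\widetilde\HH\]
is invariant under the operators $\widetilde A_\kappa$ that act as $U\otimes W_{\kappa,j}$ on $\KK'_j\otimes\LL_j$. These satisfy $VA_\kappa=\widetilde A_\kappa V$ and $\sum_\kappa\widetilde A_\kappa^*\widetilde A_\kappa=1$.

In general $\widetilde\HH$ does not embed in $\HH$ through $V^*$: for the unilateral shift, $\widetilde\HH$ carries the bilateral one. The next lemma shows that $\widetilde\GG$ does.

\begin{lemma}\label{lem_embed}
For $\xi\in\widetilde\GG$ one has $VV^*\xi=\xi$ and $A_\kappa V^*\xi=V^*\widetilde A_\kappa\xi$.
\end{lemma}
\begin{proof}
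Fix $j\in J$, and let $d=d_j$ and $z=z^{(j)}$, so that $z_{nd}=V_j^*V_j$. Since $z\circ z=z$, equation \eqref{eq_mult} gives, for any state $\rho$,
\[\tr\big((1-V_jV_j^*)\,V_j\rho_{nd}V_j^*\big)=\tr\big(\rho_{nd}(z_{nd}-z_{nd}^2)\big)\to0 .\]
Define a positive operator $c\in\BB(\KK'_j)$ by $\tr(ca)=\tr\big((1-V_jV_j^*)(a\otimes\tau_j)\big)$ for $a\in\II(\KK'_j)$. By \eqref{eq_pos}, $\tr(c\,U^{nd}\gamma_j(\rho)U^{-nd})\to0$. Hence the closed subspace
\[\mathcal X=\{k\in\KK'_j\ |\ \|c^{1/2}U^{nd}k\|\to0\mbox{ as }n\to+\infty\}\]
contains the support of every $\gamma_j(\rho)$. It is also invariant under $U^{\pm d}$.

Suppose that $k\in\KK_j'$ is orthogonal to $\mathcal X$, and view $p=\kb k$ as an element of $\TT$. By \eqref{eq_an}, for all $m\in\zz$ and all states $\rho$,
\[\tr(\rho\,p_{md})=\langle U^{md}k,\gamma_j(\rho)U^{md}k\rangle=0.\]
So all $p_{md}$ vanish. Applying powers of $\Phi^*$, we see that all $p_n$ vanish, and $k=0$. Therefore $\mathcal X=\KK'_j$.

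By duality, $U^{-nd}c^{1/2}y\to0$ weakly for every $y$. This means that the range of $c^{1/2}$ lies in $\KK_j^0$, so $c$ vanishes on $\KK_j$. By the definition of $c$, the positive operator $1-V_jV_j^*$ vanishes on $\KK_j\otimes\MM_j$. For $\xi$ in this space we thus have $\|V^*\xi\|=\|\xi\|$, and since $V$ is a contraction, $VV^*\xi=\xi$. This extends to $\widetilde\GG$ by linearity and continuity.

Finally, let $\xi\in\widetilde\GG$ and $x=V^*\xi$. Then $VA_\kappa x=\widetilde A_\kappa\xi$, and
\[\sum_\kappa\|VA_\kappa x\|^2=\|\xi\|^2=\|x\|^2=\sum_\kappa\|A_\kappa x\|^2.\]
So $\|VA_\kappa x\|=\|A_\kappa x\|$ for each $\kappa$, whence $A_\kappa x=V^*VA_\kappa x=V^*\widetilde A_\kappa\xi$.
\end{proof}

\begin{lemma}\label{lem_G}
The operator $V^*$ maps $\widetilde\GG$ unitarily onto $\GG=\DD^\perp$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_embed}, $V^*$ is isometric on $\widetilde\GG$. The complement $\widetilde\HH\ominus\widetilde\GG$ is spanned by the spaces $\KK'_j\otimes\LL_j$ for $j$ in a null cycle, and by $\KK_j^0\otimes\LL_j$ and $\KK'_j\otimes\MM_j^\perp$ for $j$ in a positive cycle. For a product vector $\xi=k\otimes y$ in one of these, Lemma \ref{lem_dich} gives $\langle\xi,V_j\rho_nV_j^*\xi\rangle\to0$. In the second case we use that $U^{-n}k\to0$ weakly, and that the finitely many $\gamma_{j-n}(\rho)$ are compact. Hence $V^*(\widetilde\HH\ominus\widetilde\GG)\subset\DD$.

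If $x\perp V^*\widetilde\GG$, then $Vx\perp\widetilde\GG$, so $x=(1-Q)x+V^*Vx$ belongs to $\DD$ by Proposition \ref{prop_key}. Thus $(V^*\widetilde\GG)^\perp\subset\DD$, and it remains to prove that $\DD\cap V^*\widetilde\GG=\{0\}$.

Let $x=V^*\xi\in\DD$ with $\xi=(\xi_j)\in\widetilde\GG$. Fix $j\in J$ and $d=d_j$. Write $\tau_j=\sum_lt_l\kb{m_l}$, with $t_l>0$ and $(m_l)$ an orthonormal basis of $\MM_j$, and expand $\xi_j=\sum_ly_l\otimes m_l$. For a unit vector $k\in\KK_j$, start from the state $\rho=V^*(\kb k\otimes\tau_j)V$. By Lemma \ref{lem_embed},
\[\langle x,\rho_{nd}x\rangle=\sum_lt_l\,|\langle y_l,U^{nd}k\rangle|^2 ,\]
and this tends to zero. As $k$ is arbitrary, $y_l\in\KK_j^0\cap\KK_j=\{0\}$. So $\xi=0$.
\end{proof}

\section{Decomposition of channels and limit theorem}\label{sec_main}

We can now state the main result. Its statement makes no reference to the tail algebra.

\begin{theo}\label{theo_main}
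Let $\Phi$ be any channel on a separable Hilbert space $\HH$, and let $\DD$ be its decaying subspace \eqref{eq_D}. There exist an at most countable, possibly empty, set $J$ with a permutation $j\mapsto j+1$ whose cycles are finite, an orthogonal decomposition
\begin{equation}\label{eq_dec}
\HH=\DD\oplus\bigoplus_{j\in J}\KK_j\otimes\MM_j
\end{equation}
with $\KK_j,\MM_j\ne\{0\}$, faithful states $\tau_j$ on $\MM_j$, and a persistent unitary $U$ on $\bigoplus_j\KK_j$ with $U\KK_j=\KK_{j+1}$, such that the following hold.
\begin{enumerate}
\item $\DD^\perp$ is an enclosure. On $\KK_j\otimes\MM_j$ one has $A_\kappa=U\otimes B_{\kappa,j}$, with $B_{\kappa,j}:\MM_j\to\MM_{j+1}$ and $\sum_\kappa B_{\kappa,j}\tau_jB_{\kappa,j}^*=\tau_{j+1}$. In particular
\[\Phi(a\otimes\tau_j)=UaU^*\otimes\tau_{j+1},\qquad a\in\II(\KK_j),\]
and $\Phi$ is an isometric bijection of
\[\NN=\Big\{\bigoplus_ja_j\otimes\tau_j\ \Big|\ a_j\in\II(\KK_j),\ \sum_j\|a_j\|_1<\infty\Big\}.\]
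\item There is a completely positive, trace non-increasing projection $\Omega$ of $\II(\HH)$ onto $\NN$, commuting with $\Phi$, such that for every $\rho\in\II(\HH)$
\begin{gather}
\|P\,\Phi^n(\rho)\,P-\Phi^n(\Omega\rho)\|_1\to0,\label{eq_norm}\\
\Phi^n(\rho)-\Phi^n(\Omega\rho)\to0\quad\mbox{locally},\label{eq_loc}
\end{gather}
where $P$ is the projection onto $\DD^\perp$.
\item Properties 1 and 2 determine the blocks in \eqref{eq_dec} and their tensor factorizations, the permutation, the states $\tau_j$ and the map $\Omega$. They determine each restriction $U_{|\KK_j}$ up to a phase.
\end{enumerate}
\end{theo}
\begin{proof}
1. Identify $\GG$ with $\widetilde\GG$ by Lemma \ref{lem_G}, and let $B_{\kappa,j}$ be the restriction of $W_{\kappa,j}$ to $\MM_j$. The statement is then Lemma \ref{lem_embed}.

2. Let $\Pi_j$ be the projection of $\KK'_j$ onto $\KK_j$, and define
\[\Omega\rho=\bigoplus_{j\in J}\Pi_j\gamma_j(\rho)\Pi_j\otimes\tau_j .\]
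This map is completely positive and trace non-increasing. It commutes with $\Phi$ because $\gamma_{j+1}(\Phi(\rho))=U\gamma_j(\rho)U^*$. It is the identity on $\NN$ because $VV^*$ is the identity on $\widetilde\GG$.

By linearity it suffices to prove \eqref{eq_norm} for a state $\rho$. Under our identification, $P\rho_nP$ is the compression of $V\rho_nV^*$ to $\widetilde\GG$. Let $J_0\subset J$ be a finite union of cycles. Consider the finitely many blocks of $P\rho_nP-\Phi^n(\Omega\rho)$ with both indices in $J_0$. The diagonal ones tend to zero in trace norm by \eqref{eq_pos}, and the others by point 2 of Lemma \ref{lem_forget}. By \eqref{eq_intertw}, the number
\[\varepsilon=\sum_{j\in J\setminus J_0}\tr(V_j\rho_nV_j^*)\]
does not depend on $n$. Deleting the rows and columns outside $J_0$ changes $P\rho_nP$ by at most $2\sqrt\varepsilon$ in trace norm, and changes $\Phi^n(\Omega\rho)$ by at most $\varepsilon$. Since $\varepsilon$ is arbitrarily small for large $J_0$, we get \eqref{eq_norm}. Then \eqref{eq_loc} follows from \eqref{eq_PP}.

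3. Take any data satisfying 1 and 2, and let $P_j$ be the projection onto $\KK_j\otimes\MM_j$. For $\eta\in\II(\GG)$ let $\mu(\eta)=\bigoplus_j\tr_{\MM_j}(P_j\eta P_j)$. Property 1 gives $\mu(\Phi(\eta))=U\mu(\eta)U^*$. Applying $\mu$ to \eqref{eq_norm}, we find $\mu(\Omega\eta)=\mu(\eta)$, and therefore $\lim_n\|\Phi^n(\eta)\|_1=\|\mu(\eta)\|_1$. Consequently the algebra
\begin{equation}\label{eq_A}
\mathcal A=\bigoplus_j\BB(\KK_j)\otimes1
\end{equation}
is the annihilator in $\BB(\GG)$ of $\{\eta\in\II(\GG)\,|\,\|\Phi^n(\eta)\|_1\to0\}$, and depends only on $\Phi$. It determines the blocks and their factorizations. The relation $\mu(\Phi(\eta))=U\mu(\eta)U^*$ then determines the permutation, and $U_{|\KK_j}$ up to a phase. The state $\tau_j$ is the limit of the $\MM_j$-marginal of $\Phi^{nd_j}(\rho)$, for any state $\rho$ on $\KK_j\otimes\MM_j$. Finally \eqref{eq_norm} determines $\Omega$, since $\Phi$ is isometric on $\NN$.
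\end{proof}

Writing $\Omega\rho=\bigoplus_ja_j(\rho)\otimes\tau_j$ gives formula \eqref{eq_intro}.

\begin{remark}
By \eqref{eq_norm}, $\tr\Omega\rho=\lim_n\tr(P\rho_n)$, so $\Omega^*(1)$ is the absorption operator of $\DD^\perp$ in the sense of \cite{CG}. The remaining mass $1-\tr\Omega\rho$ leaves every finite-dimensional subspace. The theorem says nothing more about this escaping part, which can keep a memory of $\rho$ (Example \ref{ex_orey}).
\end{remark}

\section{Invariant states and ergodic properties}\label{sec_erg}

We begin by locating the invariant states in the decomposition \eqref{eq_dec}. Let $\KK_j^{\rm pp}$ be the closed span of the eigenvectors of $U^{d_j}$ in $\KK_j$.

\begin{coro}\label{coro_inv}
For any channel $\Phi$:
\begin{enumerate}
\item the invariant states are the states $\bigoplus_ja_j\otimes\tau_j$ with $a_{j+1}=Ua_jU^*$;
\item $\RR=\bigoplus_j\KK_j^{\rm pp}\otimes\MM_j$, so that $\RR=\DD^\perp$ if and only if $U$ has pure point spectrum;
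\item $\Phi^n(\rho)$ converges locally for every $\rho$ if and only if all $d_j$ equal $1$ and $U$ is a scalar on each $\KK_j$. The limit is then $\Omega\rho$.
\end{enumerate}
\end{coro}
\begin{proof}
If $\rho$ is invariant then so is $\Omega\rho$, and \eqref{eq_loc} gives $\rho=\Omega\rho$. This proves 1. A positive compact operator commuting with a unitary is supported in its pure point subspace. Conversely, a unit eigenvector $k\in\KK_j$ of $U^{d_j}$ yields the invariant state $d_j^{-1}\sum_{r=0}^{d_j-1}\kb{U^rk}\otimes\tau_{j+r}$. This proves 2.

In 3, sufficiency follows from \eqref{eq_loc}. For necessity, start from $\kb k\otimes\tau_j$ with $k\in\KK_j$ a unit vector. The local limit is non-zero by persistence. This forces $d_j=1$, since otherwise each block is empty at infinitely many times. Now the local limit of $\kb{U^nk}$ is non-zero, commutes with $U$, and is supported in the reducing subspace generated by $k$. So $k$ is not orthogonal to $\KK_j^{\rm pp}$, and hence $\KK_j=\KK_j^{\rm pp}$. If $U$ had two distinct eigenvalues on $\KK_j$, taking for $k$ a superposition of the eigenvectors would contradict convergence.
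\end{proof}

\begin{remark}
Point 1 contains the description of invariant states in \cite[Theorem 7.13]{CP1} and \cite{CP2}. Each eigenvector $k\in\KK_j$ of $U^{d_j}$ generates the minimal enclosure $\bigoplus_{r=0}^{d_j-1}\mathbb CU^rk\otimes\MM_{j+r}$. Simple eigenvalues give the enclosures indexed by $A$ in \cite{CP1}. Multiple eigenvalues give the families indexed by $B$, inside which coherences survive.
\end{remark}

For irreducible channels we obtain the same alternative as for irreducible Markov chains. The second case below is known \cite{CJ}, and the first is the new one. Recall that the \emph{period} is the largest $d$ for which there is a resolution of the identity into non-zero projections $(P_j)_{j\in\zz/d\zz}$ with $\Phi^*(P_{j+1})=P_j$.

\begin{coro}\label{coro_irr}
If $\Phi$ is irreducible, exactly one of the following holds:
\begin{enumerate}
\item there is no invariant state, and $\Phi^n(\rho)\to0$ locally for every state $\rho$;
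\item there is an invariant state, the period $d$ is finite, and there are cyclic projections $P_j$ and states $\tau_j$ with support $P_j\HH$ such that, for every $\rho$,
\[\Big\|\Phi^n(\rho)-\sum_{j\in\zz/d\zz}\tr(P_j\rho)\,\tau_{j+n}\Big\|_1\to0.\]
\end{enumerate}
\end{coro}
\begin{proof}
The enclosure $\DD^\perp$ is $\{0\}$ or $\HH$. If it is $\{0\}$, we are in case 1. Otherwise $J$ is a single cycle, say of length $d$. Any closed subspace $\mathcal X\subset\KK_j$ invariant under $U^d$ gives an enclosure $\bigoplus_{r=0}^{d-1}U^r\mathcal X\otimes\MM_{j+r}$. So $\dim\KK_j=1$ by the spectral theorem, and \eqref{eq_norm} is the stated convergence. The projections $P_j$ onto the blocks are cyclic. A member of any other cyclic resolution has the form $\Phi^{*n}(Z_n)$, with $\|Z_n\|\le1$, for every $n$. It therefore annihilates all $\eta$ with $\|\Phi^n(\eta)\|_1\to0$, and lies in the $d$-dimensional algebra \eqref{eq_A}. Hence $d$ is the period.
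\end{proof}

The identity $\RR=\DD^\perp$ is recalled in \cite[Remark 7.1]{CP1} for finite-dimensional $\HH$. It fails for general channels (Example \ref{ex_rigid}). For walks, however, it only requires the internal spaces to be finite-dimensional.

\begin{coro}\label{coro_oqrw}
Let $\W$ be an OQRW on a countable set $\Gamma$, irreducible or not, with $\dim\h_v<\infty$ for all $v$. Then every $\KK_j$ is finite-dimensional and $\RR=\DD^\perp$. For all $\rho$ and $v$,
\[\|\W^n(\rho,v)-\W^n(\Omega\rho,v)\|_1\to0,\]
and $n\mapsto\W^n(\Omega\rho)$ is a uniform limit of trigonometric polynomials. The probability of presence at $v$ tends to zero for all initial states if and only if no invariant state charges $v$.
\end{coro}
\begin{proof}
Every element of $\NN$ is in the range of $\W$, so it commutes with the projection onto $\h_v$. That projection then commutes with the support projection of $a\otimes\tau_j$ for each $a\geq0$. Hence it reduces $\KK_j\otimes\MM_j$, and acts there as $1\otimes\pi_{v,j}$ for a projection $\pi_{v,j}$. Some $\pi_{v,j}$ is non-zero, and for this $v$ we have $\dim\KK_j\leq\dim\h_v$.

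So $U$ has pure point spectrum, and $\RR=\DD^\perp$ by Corollary \ref{coro_inv}. Each cycle contributes to $\NN$ a finite-dimensional subspace on which $\W$ is an isometry, hence diagonalizable with unimodular eigenvalues. This gives the approximation by trigonometric polynomials. The convergence follows from \eqref{eq_loc}, since $\h_v$ is finite-dimensional. Finally, $\tr\W^n(\rho,v)\to0$ for all $\rho$ if and only if $\h_v\subset\DD=\RR^\perp$.
\end{proof}

\section{Extension to continuous time}\label{sec_cont}

The uniqueness in Theorem \ref{theo_main} allows us to pass to semigroups. No assumption on the generator is needed, and the cycles disappear.

\begin{theo}\label{theo_cont}
Let $(\Phi_t)_{t\geq0}$ be a strongly continuous semigroup of channels on $\II(\HH)$, and define $\DD$ by \eqref{eq_D} with $t\to\infty$ in place of $n$. Then $\DD^\perp$ is an enclosure for all $\Phi_t$. There are a decomposition \eqref{eq_dec}, faithful states $\tau_j$ on $\MM_j$ and self-adjoint operators $H_j$ on $\KK_j$ such that
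\[\Phi_t(a\otimes\tau_j)=e^{-itH_j}ae^{itH_j}\otimes\tau_j .\]
There is a completely positive projection $\Omega$ onto $\NN$, commuting with all $\Phi_t$, for which \eqref{eq_norm} and \eqref{eq_loc} hold as $t\to\infty$.

In particular, if the $\Phi_t$ have no common non-trivial enclosure, then either all states converge in trace norm to one faithful invariant state, or all states tend to zero locally.
\end{theo}
\begin{proof}
For $\delta>0$ the set $\{\Phi_r(\rho)\,|\,0\leq r\leq\delta\}$ is norm compact. We shall use three times the following fact: uniformly bounded linear maps that converge pointwise do so uniformly on this set.

Apply Theorem \ref{theo_main} to each $\Phi_\delta$. By the fact above, the decaying subspace of $\Phi_\delta$ is $\DD$. Since $\|\Phi_t(\eta)\|_1$ is monotone in $t$, the algebra \eqref{eq_A} is independent of $\delta$, and so is the decomposition \eqref{eq_dec}. For a state $\rho$ on the $j$-th block, $t\mapsto\tr(P_j\Phi_t(\rho))$ is continuous with values in $\{0,1\}$. So all the permutations are trivial. The $\KK_j$-marginal evolves by a strongly continuous semigroup of unitary conjugations, which is of the form $\Ad e^{-itH_j}$ by the Wigner--Bargmann theorem. The $\MM_j$-marginal of $\Phi_{n\delta}(\rho)$ converges to the state $\tau_j$ attached to $\Phi_\delta$, for every state $\rho$ on the block. By the same fact it converges along all real times, so $\tau_j$ and $\NN$ are independent of $\delta$.

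Let $\Omega$ be the projection attached to $\Phi_1$. The one attached to $\Phi_{1/m}$ also satisfies \eqref{eq_norm} for $\Phi_1$, so it equals $\Omega$. Thus $\Omega$ commutes with $\Phi_t$ for rational $t$, and for all $t$ by continuity. Applying the fact to the maps $\eta\mapsto P\Phi_n(\eta)P-\Phi_n(\Omega\eta)$ gives \eqref{eq_norm} along real times, and \eqref{eq_loc} follows as before.

If there is no common non-trivial enclosure and $\DD\neq\HH$, then $\HH$ is a single block. Any subspace of $\KK_j$ reducing $H_j$ gives an enclosure, so $\dim\KK_j=1$.
\end{proof}

\section{Examples and applications}\label{sec_ex}

\begin{example}\label{ex_rigid}
Theorem \ref{theo_main} is sharp, in that all the data it allows do occur. Given $J$, a permutation with finite cycles, $\KK_j$, $\MM_j$, faithful $\tau_j$ and a persistent $U$, consider on $\bigoplus_j\KK_j\otimes\MM_j$ the channel
\[\Phi(\rho)=\bigoplus_jU\tr_{\MM_j}(P_j\rho P_j)U^*\otimes\tau_{j+1}.\]
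It has $\DD=\{0\}$, by the last step in the proof of Lemma \ref{lem_G}, and it satisfies properties 1 and 2 with these data.

For instance, let $\nu$ be the law of $t=\sum_{l\geq1}\epsilon_l2^{-l^2}$, where the $\epsilon_l$ are independent fair bits. Let $U$ be multiplication by $e^{2\pi it}$ on $L^2(\nu)$, and $\Phi=\Ad U$. As $\nu$ has no atom, $U$ has no eigenvector. For $n_k=2^{k^2}$ the fractional part of $n_kt$ is at most $2^{-2k}$, so $U^{n_k}\to1$ and $U$ is persistent. Here $\RR=\DD=\{0\}$: there is no invariant state, and yet $\Phi^{n_k}(\rho)\to\rho$ for every $\rho$. Irreducibility therefore cannot be dropped from Corollary \ref{coro_irr}. Neither can the condition $\dim\h_v<\infty$ be dropped from Corollary \ref{coro_oqrw}, since $\Phi$ is an OQRW with one site.
\end{example}

\begin{example}\label{ex_orey}
Orey's theorem states that an irreducible, aperiodic, recurrent Markov chain forgets its initial law in total variation. The corresponding property of channels is considered in \cite[Example 4.3]{CP1}. We show that it can fail under the same three hypotheses. On $\ell^2(\zz)$ let $Se_k=e_{k+1}$ and $\Lambda e_k=e^{ik\alpha}e_k$, with $\alpha/2\pi$ irrational, and take the Kraus operators
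\[\tfrac12\Lambda S,\qquad\tfrac12\Lambda S^*,\qquad\tfrac1{\sqrt2}\Lambda .\]

The Ces\`aro means of $(e^{-ik\alpha}\Lambda)^n$ converge strongly to $\kb{e_k}$. So an enclosure is spanned by basis vectors, and invariance under $\Lambda S^{\pm1}$ shows that $\Phi$ is irreducible. The diagonal of $\rho_n$ evolves as a lazy simple random walk. Hence there is no invariant state, while $\sum_n\langle e_k,\rho_ne_k\rangle=\infty$ for all $k$ and all states $\rho$: the channel is null recurrent. A cyclic resolution of length $d$ satisfies $P_{j+1}\Lambda=\Lambda P_j$ (see \cite[Proposition 4.7]{CP1}). Then $P_j$ commutes with $\Lambda^d$, so it is diagonal, and $P_{j+1}=P_j$. Thus $\Phi$ is aperiodic.

However, $\Phi^*(S)=e^{-i\alpha}S$, so that for all $n$
\[\|\Phi^n(\rho)-\Phi^n(\sigma)\|_1\geq|\tr(S(\rho-\sigma))|.\]
The memory of the initial state is never lost. In agreement with Corollary \ref{coro_irr}, it is carried off to infinity.
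\end{example}

\begin{example}
Let $\W$ be an irreducible translation-invariant OQRW on an infinite countable abelian group, with finitely many jumps and any separable internal space. By \cite[Proposition 9.3]{CP1} it has no invariant state. Corollary \ref{coro_irr} shows that $\W^n(\rho,v)\to0$ in the weak operator topology, for all $\rho$ and $v$. Translation invariance serves only to exclude invariant states: the same conclusion holds for every irreducible OQRW without one, on any countable graph.
\end{example}

\end{document}
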